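\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathrm G_2}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\wid}{\operatorname{width}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\im}{\operatorname{im}}

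\title{Bubbling of Associative Smith Maps and the Cotton Tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cheng, Karigiannis and Madnick proved that associative Smith maps of bounded energy, from a closed Riemannian $3$-manifold to a manifold with a closed $\G$-structure, subconverge to a bubble tree. We determine where the bubbles can form. A point of the domain is a bubble point of some such sequence with nonconstant base map if and only if the Cotton tensor vanishes there to infinite order. If the base map is constant, then the Cotton tensor vanishes to at least fourth order at each bubble point, but it need not vanish to infinite order.

The necessary conditions hold for all $\G$-structures, closed or not. In particular, for an open and dense set of domain metrics and for every target, there are neither bubbles nor branch points: the nonconstant Smith maps of bounded energy are immersions and form a $C^\infty$-compact set. The proof identifies the necks as Lagrangian catenoids and obtains the obstruction from a monodromy of the complexified catenoid.
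\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

Let $(\Sigma,g)$ be a closed connected oriented Riemannian $3$-manifold, and let $M$ be a closed $7$-manifold with a $\G$-structure $\varphi$ and induced metric $h$. All data are smooth. A $C^1$ map $u\colon\Sigma\to M$ is an \emph{(associative) Smith map}~\cite{Sm,CKM} if
\[
u^*h=\lambda^2g,\qquad u^*\varphi=\lambda^3\,\mathrm{vol}_g,\qquad\text{where }\lambda=|du|/\sqrt3 .
\]
Its energy on $A\subset\Sigma$ is $E(u;A)=\int_A\lambda^3$. The equation and the energy depend only on the conformal class of $g$, as they do for holomorphic curves.

Cheng--Karigiannis--Madnick~\cite{CKM} proved an analogue of Gromov's compactness theorem for these maps. A sequence of bounded energy subconverges in $C^1_{\rm loc}$ to a \emph{base map} $u_\infty$ away from a finite set $\cS$ of \emph{bubble points}, where the energy concentrates. Rescaling at these points produces a finite tree of Smith maps from the round $S^3$. If $d\varphi=0$, then no energy is lost and the tree has no necks.

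Convergence theorems of this kind are known in wider settings. Mou--Wang~\cite{MW} proved an energy identity for a class of systems containing the Smith maps. Pankka--Pim~\cite{PP} treat quasiregular curves in calibrated manifolds, and Di Matteo--Lamm~\cite{DL} treat $n$-harmonic maps and their approximations. For a single nonconstant Smith map, the critical set is discrete by work of Ikonen~\cite{Ik} in the flat case and Iliashenko~\cite{Il} in general. Ikonen also showed that critical points do occur, and that the map can fail to be smooth there.

These compactness theorems leave open where, and indeed whether, bubbles form. The example of bubbling in~\cite{CKM} is the reparametrization of one round sphere by M\"obius transformations. A Riemann surface has no local conformal invariants, so for holomorphic curves the domain imposes no local restriction. A $3$-manifold has one such invariant, the \emph{Cotton tensor}
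\[
(C_g)_{ijk}=\nabla_iP_{jk}-\nabla_jP_{ik},\qquad P=\Ric_g-\tfrac14\operatorname{Scal}_g\,g .
\]
It is unchanged by conformal changes of $g$, and it vanishes identically exactly when $g$ is locally conformally flat. \textbf{We show that the Cotton tensor governs the bubbling of Smith maps.} The result is reminiscent of the Ferrand--Obata theorem on conformal groups~\cite{Fe,Ob} and of the Weyl vanishing theorem for the Yamabe problem~\cite{KMS}, although the mechanism is different.

\subsection{Methods and main results}

\textbf{Methods.} The necks shrink to points, so we rescale the target as well as the domain. This produces Smith maps into $\R^7=\R\oplus\C^3$ with finitely many poles. We classify these maps when the domain is round (Theorem~\ref{thm:class}). The only one with more than one pole is
\begin{equation}\label{eq:K}
K(x)=\big(1+i|x|^{-3}\big)^{2/3}x\in\C^3,\qquad x\in\R^3\setminus\{0\}.
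\end{equation}
It parametrizes the Lagrangian catenoid of Harvey--Lawson~\cite{HL}; for its conformal parametrization see Castro--Urbano~\cite{CU} and Ikonen--Pankka~\cite{IP}.

We then expand a neck around the catenoid to arbitrarily high order. Every term continues holomorphically to a certain point of the complexified catenoid. The conformal coordinate $|x|$ branches at that point, and its monodromy is an inversion. A nonzero Taylor polynomial of $C_g$ cannot be invariant under an inversion, and this is the obstruction.

\textbf{Main results.} The first theorem makes no assumption on the torsion of $\varphi$. Rescalings of the domain are taken in normal coordinates at $p$, and $M$ is isometrically embedded in some $\R^d$.

\begin{thm}[Structure of bubble points]\label{thm:main}
Let $u_k\colon\Sigma\to M$ be Smith maps of bounded energy. A subsequence converges to a bubble tree with no energy loss and no necks, and at each bubble point $p\in\cS$ one of the following holds.
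\begin{enumerate}[(i)]
\item $C_g$ vanishes to infinite order at $p$. Moreover, there are $z_k\to p$, $y_k\in M$ and $r_k,\ep_k\to0$ such that $\ep_k^{-1}(u_k(z_k+r_kx)-y_k)$ converges smoothly off a finite set to the catenoid $K$, up to a translation, a dilation and an element of $\G$.
\item $u_\infty$ is constant, and $|C_g|=O(\operatorname{dist}(\cdot,p)^4)$. Moreover, there are a finite set $\cP\ni p$ and a Smith map $\Sigma\setminus\cP\to\R^7$ that is unbounded near $p$.
\end{enumerate}
In addition, $C_g$ vanishes to infinite order at every critical point of every nonconstant Smith map $\Sigma\to M$.
\end{thm}

\begin{cor}[Compactness without bubbling]\label{cor:compact}
Suppose that the $3$-jet of $C_g$ vanishes nowhere. Then for every $(M,\varphi)$ and every $E_0$, the nonconstant Smith maps $\Sigma\to M$ of energy at most $E_0$ are smooth immersions and form a compact subset of $C^\infty(\Sigma;M)$. The hypothesis holds for an open and dense set of metrics on any $\Sigma$.
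\end{cor}

The next theorem shows that the condition in (i) is sharp and that (ii) cannot be omitted, even for the closed $\G$-structures considered in~\cite{CKM}.

\begin{thm}[Existence of bubbles]\label{thm:examples}\leavevmode
\begin{enumerate}[(a)]
\item Suppose that $C_g$ vanishes to infinite order at $p$. Then there are a closed manifold $M$ with a closed $\G$-structure and Smith embeddings $u_k\colon(\Sigma,g)\to M$ of bounded energy, such that $u_\infty$ is an embedding and $\cS=\{p\}$.
\item There is a metric on $S^3$ whose Cotton tensor has no zero of infinite order, and which admits a bounded energy sequence of Smith maps, into a closed manifold with a closed $\G$-structure, with constant base map and two bubble points.
\end{enumerate}
\end{thm}

We do not know whether the exponent $4$ in (ii) is optimal, or whether the examples can be made torsion-free.

\subsection{Organization and notation}

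In \S\ref{sec:linear} we prove that two model maps are infinitesimally rigid. In \S\ref{sec:analysis} we study rescaled limits and tangent maps. The obstruction and the classification are proved in \S\ref{sec:obstruction}. Theorem~\ref{thm:main} and Corollary~\ref{cor:compact} are proved in \S\ref{sec:tree}, and Theorem~\ref{thm:examples} in \S\ref{sec:examples}.

\begin{itemize}\setlength\itemsep{-1mm}
\item On $\R^7=\R\oplus\C^3$, with coordinates $(\theta,z)$, the standard form is $\varphi_0=\operatorname{Re}(dz^1\wedge dz^2\wedge dz^3)+d\theta\wedge\omega_0$. The $22$-dimensional group generated by translations, dilations and $\G$ is $\cG$.
\item The Euclidean metric is $g_0$, and $g_c=dt^2+g_{S^2}$. Points of $S^2$ are written $\omega$. Products of $1$-forms without a wedge are symmetric products. Second fundamental forms are denoted by $A$.
\item The \emph{spin $l$} part of a section of an $\SO(3)$-equivariant bundle is its isotypic component for the representation of dimension $2l+1$. We write $L=l(l+1)$.
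\item $\|\cdot\|_m$ is the $W^{m,2}$ norm.
\end{itemize}

\section{The linear theory of the model maps}\label{sec:linear}

\subsection{The catenoid and the Bor\r{u}vka cone}

With $x=e^t\omega$, the map~\eqref{eq:K} is $K=\gamma(t)\omega$. Setting $\rho=|\gamma|$, we have
\begin{equation}\label{eq:gamma}
\gamma^3=2\sinh3t+2i,\qquad \gamma^2\gamma'=\rho^3=2\cosh3t .
\end{equation}
Hence $K^*g_0=\rho^2g_c$ and $K^*\varphi_0=\rho^3\mathrm{vol}_{g_c}$, so $K$ is a Smith map. Its image is asymptotic to $\R^3$ and $e^{i\pi/3}\R^3$. The second model comes from the following classical fact.

\begin{lemma}\label{lem:cone}
Let $\Phi\colon S^2\to S^6$ satisfy $\Phi^*g_0=\mu^2g_{S^2}$ with $\mu>0$, and suppose that the cone over $\Phi$ is associative. Then either $\mu=1$ and $\Phi$ is linear, or $\mu=\sqrt6$ and $\Phi$ is an embedding that is equivariant for an irreducible subgroup $\SO(3)\subset\G$.
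\end{lemma}

\begin{proof}
The immersion $\Phi$ is minimal. By Calabi's theorem~\cite{Ca}, it is congruent under $\mathrm O(7)$ to the standard $\SO(3)$-equivariant immersion by spherical harmonics of some degree $l\le3$, and $\mu^2=L/2$.

Let $l\ge2$. Put $e_0=\Phi$ and $J=e_0\times$, let $e_1$ be a unit tangent vector, and put $n=A(e_1,e_1)/|A(e_1,e_1)|$. Since $A(e_1,Je_1)=JA(e_1,e_1)$, the first five vectors of the $\G$-frame
\[
e_0,\quad e_1,\quad Je_1,\quad n,\quad Jn,\quad e_1\times n,\quad J(e_1\times n)
\]
depend equivariantly on $e_1$. If $\pi$ is the projection onto the span of the last two, then $e_1\times n=\pi\partial_{e_1}(Jn)-J\pi\partial_{e_1}n$. For $l=2$ the first five vectors span a fixed $\R^5$, so the right side vanishes, which is absurd. For $l=3$ the formula shows that the whole frame is equivariant, since $J$ acts on $\im\pi$ as a quarter turn. Thus $\SO(3)\subset\G$.
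\end{proof}

When $\mu=\sqrt6$ we call $e^{\sqrt6t}\Phi(\omega)$ a \emph{Bor\r{u}vka cone}. This homogeneous Smith map has a critical point at the origin; compare~\cite[Theorem 1.4]{Ik}. A \emph{model} is the restriction $V$ of $K$ or of a Bor\r{u}vka cone to $I\times S^2$, where $I\subset(0,\infty)$ is a compact interval.

\subsection{Trivial variations of a conformally flat metric}

A variation of a metric $g$ is \emph{trivial} if it has the form $\Lie_Xg+\phi g$. This notion is conformally invariant. Let $\dot C(T)$ denote the linearized Cotton tensor in the direction $T$.

\begin{lemma}\label{lem:exact}
For every symmetric $2$-tensor $T$ on $(I\times S^2,g_c)$ there is a trivial $T_0$ with $\|T-T_0\|_m\le C_m\|\dot C(T)\|_m$ for all $m$.
\end{lemma}

\begin{proof}
We work on a Euclidean shell. It is simply connected, so by Hodge theory every $1$-form $\beta$ is exact up to an error of $\|\cdot\|_{m+1}$-norm at most $C\|d\beta\|_m$. We apply this four times, each time up to such errors.

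The linearized Schouten tensor is Codazzi, so $\dot P_{jk}=\partial_jp_k$. It is symmetric, so $p=d\phi$. Then $T'=T+2\phi g_0$ has vanishing linearized Schouten tensor, and hence vanishing linearized curvature. Therefore $\partial_iT'_{jk}-\partial_jT'_{ik}=\partial_k\Omega_{ij}$ with $\Omega$ skew. Finally, $T'_{ij}+\Omega_{ij}=2\partial_iX_j$, so that $T'=\Lie_Xg_0$.
\end{proof}

Let $Y$ be a spherical harmonic of degree $l\ge2$, and let $X=aY\partial_t+b\nabla Y+c\,{*\nabla Y}$ with $a,b,c$ functions of $t$. Every vector field of spin $l$ is a sum of such fields. For $T=\Lie_Xg_c+\phi g_c$ we have
\begin{equation}\label{eq:trivial}
\begin{gathered}
(T|_{S^2})^\circ=2b\,(\nabla^2Y)^\circ+2c\,{*(\nabla^2Y)^\circ},\qquad
T(\partial_t,\cdot)|_{S^2}=(a+b')\,dY+c'\,{*dY},\\
T(\partial_t,\partial_t)-\tfrac12\operatorname{tr}_{S^2}T=(2a'+Lb)Y,
\end{gathered}
\end{equation}
where $\circ$ denotes the tracefree part. Since $(\nabla^2Y)^\circ\ne0$, it follows that
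\begin{equation}\label{eq:criterion}
\text{if $dt\,\beta$ is trivial and the $1$-form $\beta$ has spin $l\ge2$, then $\beta$ is exact.}
\end{equation}

\subsection{Infinitesimal rigidity}

For a normal field $\nu$ along a model $V$, set
\[
\cL\nu=\big(D\nu,\ \dot C(-2\langle A,\nu\rangle)\big),\qquad D\nu=\sum e_i\times\nabla^\perp_{e_i}\nu .
\]
Here $D$ is the linearization of the associative condition~\cite{Mc}. The kernel of $\cL$ contains the space $\cK$ of normal parts of the vector fields generating $\cG$.

\begin{prop}\label{prop:linear}
For each $m$ there are $m'$ and $C$ such that $\|\nu\|_m\le C\|\cL\nu\|_{m'}$ whenever $\nu$ is $L^2$-orthogonal to $\cK$. In particular $\ker\cL=\cK$, and $\cL$ has closed range on $C^\infty$.
\end{prop}

\begin{proof}
The operator $\cL$ is equivariant, so let $\nu$ have spin $l$. Write $\approx$ for equality up to a term of $\|\cdot\|_m$-norm at most $C_ml^N\|\cL\nu\|_{m+N}$, with $N$ and $C_m$ independent of $l$. We show that $\nu\approx0$ for all large $l$, and that $\dim\ker\cL\le\dim\cK$.

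This suffices. Powers of $l$ are absorbed by taking more derivatives. For each of the finitely many remaining $l$, the operator $D$ is a nonsingular linear system of ordinary differential operators in $t$. Subtracting the solution of $D\nu'=D\nu$ that vanishes at one end of $I$ reduces the estimate to a finite-dimensional space.

\textbf{Case 1: The catenoid.} Write $\nu=f\partial_\theta+i\,dK(\alpha^\sharp)$, where $\alpha=\alpha_0\,dt+\alpha_S$ and $\sharp$ refers to the induced metric. Then $D\nu=0$ reads $d^*\alpha=0$ and $*d\alpha=\pm df$. By~\eqref{eq:gamma}, the nonzero components of the symmetric form $\langle A(\cdot,\cdot),i\,dK(\cdot)\rangle$ in a $g_c$-orthonormal frame are $4/\rho$ on $(\partial_t,\partial_t,\partial_t)$ and $-2/\rho$ on $(\partial_t,e_a,e_a)$. So, modulo multiples of $g_c$,
\[
-2\rho^{-2}\langle A,\nu\rangle=-4\rho^{-5}\,dt\,(3\alpha_0\,dt-2\alpha_S).
\]
Let $l\ge2$, and consider the component $\alpha=pY\,dt+q\,dY+s\,{*dY}$ belonging to one harmonic $Y$. Lemma~\ref{lem:exact} and~\eqref{eq:trivial} give
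\[
s\approx0,\qquad 2(\rho^{-5}q)'+3\rho^{-5}p\approx0 .
\]
Then $D\nu\approx0$ gives $f\approx0$, $p\approx q'$ and $(\rho p)'\approx L\rho q$. Hence $(\rho^{-2}q)'\approx0$. Since $(2\rho^2\rho')'=\frac23(\rho^3)''=6\rho^3$, we obtain $(L-6)q\approx0$.

Thus $\nu\approx0$ for $l\ge3$, and the kernel has dimension at most $5$ in spin $2$. In spins $0$ and $1$, the solutions of $D\nu=0$ form spaces of dimensions $2$ and $12$. So $\dim\ker\cL\le19$.

A one-parameter subgroup of $\cG$ that is tangent to $V$ preserves the whole catenoid, by analyticity. It therefore preserves both asymptotic planes, the origin, and the distance from the origin to the catenoid. So it lies in $\SO(3)$, and $\dim\cK=22-3=19$.

\textbf{Case 2: The Bor\r{u}vka cone.} We first compute $D$; see also~\cite{Be,BM}. The normal bundle of the link is the sum of two homogeneous plane bundles, of weights $2$ and $3$ for the isotropy circle. Let $J=\Phi\times$ and $c_a=e_a\times$ act on it, where $e_1,e_2$ is an orthonormal frame of the link. These are anticommuting complex structures, and $\nabla_a^\perp J=c_a$. So the connection $\overline\nabla_a=\nabla_a^\perp-\frac12Jc_a$ preserves $J$.

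The $c_a$ change weights by one, so $J$ has opposite eigenvalues on the complex lines of weights $2$ and $3$. Hence every invariant $1$-form with values in the endomorphisms anticommutes with $J$. It follows that $\overline\nabla$ is the canonical homogeneous connection. The operator $\mathcal D=-\sum Jc_a\overline\nabla_a$ thus consists of the raising and lowering operators between weights $2$ and $3$, on a sphere of curvature $\frac16$. In spin $l$ this gives $\mathcal D^2=\frac16(l-2)(l+3)=\frac16(L-6)$.

With $\rho=e^{\sqrt6t}$ we have $-\rho JD=\rho\partial_\rho+1+\mathcal D$. Writing $\nu=\rho n$, we conclude that
\begin{equation}\label{eq:indicial}
q_l(\partial_t)n\approx0,\qquad q_l(\mu)=(\mu+2\sqrt6)^2-L+6 .
\end{equation}
Only spins $l\ge2$ occur. The equation $D\nu\approx0$ determines the weight $3$ part of $n$ from the weight $2$ part and its $t$-derivative.

The tensor $\rho^{-2}\langle A,\nu\rangle$ is a tracefree tensor on $S^2$. It is the image of the weight $2$ part of $n$ under an isomorphism independent of $t$. By Lemma~\ref{lem:exact} and~\eqref{eq:trivial}, it is described by functions $b,c$ with
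\[
2b''-Lb\approx0,\qquad c'\approx0,\qquad q_l(\partial_t)b\approx0,\qquad q_l(\partial_t)c\approx0 .
\]
Now $q_l(0)=0$ only for $l=5$. A common root of $q_l$ and $2\mu^2-L$ satisfies $\mu^2-4\sqrt6\mu-30=0$. So either $\mu=-\sqrt6$ and $l=3$, or $\mu=5\sqrt6$ and $L=300$. The second is impossible, because $16\cdot17<300<17\cdot18$. The Euclidean algorithm therefore gives $\nu\approx0$ for $l\ne3,5$, and $\dim\ker\cL\le7+11$.

The Lie algebra of $\cG$ is the sum of four irreducible summands, of spins $0,1,3,5$. The last two are not tangent to the cone, because the translations act transitively on $\R^7$ and $\G$ acts transitively on $S^6$. So $\dim\cK=18$.
\end{proof}

\section{Analytic aspects of rescaled Smith maps}\label{sec:analysis}

\subsection{Volume bounds}

We use the following results of~\cite[\S4]{CKM}, none of which requires $d\varphi=0$. Smith maps are $C^{1,\beta}$, and smooth where $du\ne0$. Isolated singularities of finite energy are removable. On small balls of small energy, the mean value inequality $r^3\sup_{B(r)}|du|^3\le CE(u;B(4r))$ holds. Finally, as a map into $\R^d$, a Smith map is a weak solution of
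\begin{equation}\label{eq:pde}
\operatorname{div}(\lambda\,du)=\lambda^3H,\qquad|H|\le H_0=H_0(M,\varphi).
\end{equation}
In this section the target is either $\R^7$, where $H=0$, or a rescaling $\ep^{-1}(M-y)$ with $y\in M$, where $H_0$ is multiplied by $\ep$. The results just quoted apply to $\R^7$ by projecting to a flat torus. We say that $u$ has \emph{cubic growth} if, for some $\Lambda$,
\begin{equation}\label{eq:growth}
E\big(u;\{|u-y|<\rho\}\big)\le\Lambda\rho^3\qquad\text{for all $y$ and all $\rho>0$}.
\end{equation}
This condition is preserved, with the same $\Lambda$, under rescalings and $C^1_{\rm loc}$ limits.

\begin{lemma}\label{lem:volume}
A Smith map $u\colon\Sigma\to M$ has cubic growth with $\Lambda=CE(u;\Sigma)$. A nonconstant Smith map of cubic growth on any connected domain has the following properties, where $\Omega$ is a relatively compact open subset.
\begin{enumerate}[(a)]
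\item Each fibre has measure zero and contains no piece of a surface.
\item If $x\in\Omega$, if $|u-u(x)|\ge\rho$ on $\partial\Omega$, and if $\rho$ is at most the diameter of the target, then $E(u;\Omega\cap\{|u-u(x)|<\rho\})\ge c\rho^3$. Here $c>0$ is independent of $u$ and of the rescaling.
\item If $H_0|u-y|\le1$ on $\Omega$, then $\sup_\Omega|u-y|=\sup_{\partial\Omega}|u-y|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Test~\eqref{eq:pde} with $\xi\circ u$, for vector fields $\xi$ on the ambient space. This shows that the varifold $u_\#\Omega$ has mean curvature at most $H_0$ away from $u(\partial\Omega)$. The monotonicity formula~\cite[\S17]{Si} gives the first assertion. It also gives (b) when $du(x)\ne0$.

For (a), let $\phi=\log\log(3+|u-y|^{-1})$. Summing~\eqref{eq:growth} over dyadic shells shows that the gradients of $\min(\phi,j)$ are bounded in $L^3$, uniformly in $j$. Since $\phi$ is bounded on some open set, the Poincar\'e and trace inequalities show that $\phi$ is finite almost everywhere, both in the domain and on every surface. This proves (a). In particular $\{du\ne0\}$ is dense, so (b) holds for all $x$.

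For (c), equation~\eqref{eq:pde} gives $\operatorname{div}(\lambda\,d|u-y|^2)\ge0$. Test this with $(|u-y|^2-\sup_{\partial\Omega}|u-y|^2)_+$.
\end{proof}

\subsection{Convergence modulo poles}

We measure the size of a map on a set $B$ by
\[
\wid(u;B)=\inf\{\diam u(B'):B'\subset B,\ |B'|\ge\tfrac12|B|\}.
\]
Suppose that $v_k\to v$ almost everywhere, that the fibres of $v$ are null sets, and that the sets $B_k$ converge to $B$ in measure. Then Egorov's theorem gives
\begin{equation}\label{eq:width}
0<\liminf\wid(v_k;B_k)\le\limsup\wid(v_k;B_k)\le\diam v(B')\quad\text{if }B'\subset B,\ |B'|>\tfrac12|B| .
\end{equation}
To \emph{normalize $u$ on $B$} is to replace it by $\ep^{-1}(u-y)$, where $\ep=\wid(u;B)$ and the point $y$ of the target is chosen so that $|u-y|\le2\ep$ on at least half of $B$.

\begin{lemma}\label{lem:compact}
Let $g_k$ be metrics on an exhaustion of a connected $3$-manifold $\Omega$, converging smoothly on compact sets. Let $v_k$ be the normalizations, on a fixed relatively compact open set $B$, of nonconstant Smith maps satisfying~\eqref{eq:growth} with one constant $\Lambda$. If the original target is $M$, assume that the widths tend to zero. Then a subsequence is locally bounded off a finite set $\cP$. Wherever it is locally bounded, it converges in $C^1_{\rm loc}$ to a nonconstant Smith map $v$ into $\R^7$ of cubic growth. The convergence is smooth where $dv\ne0$.
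\end{lemma}

\begin{proof}
By~\eqref{eq:growth} and the normalization, $\log\log(3+|v_k|)$ is bounded in $W^{1,3}_{\rm loc}$. Suppose that $\sup|v_k|\to\infty$ on every neighbourhood of each of $m$ distinct points. By Fubini's theorem and Morrey's inequality on $2$-spheres, these points lie in disjoint balls, with radii bounded below, on whose boundaries $|v_k|\le R$. Here $R$ is independent of $k$. For large $k$ each ball contains a point where $|v_k|=2R$. Lemma~\ref{lem:volume}(b) gives $mcR^3\le\Lambda(3R)^3$, so $m$ is bounded. After finitely many extractions, $v_k$ is therefore locally bounded off a finite set.

Where $v_k$ is bounded, so is its energy, by~\eqref{eq:growth}. The mean value inequality is homogeneous under rescaling of the target. Applied to a small multiple of $v_k$, which for target $M$ is the original map, it bounds $dv_k$. The right side of~\eqref{eq:pde} is then bounded, and the interior $C^{1,\beta}$ estimate for the $3$-Laplace system~\cite{To} applies. Where $dv\ne0$ the system is uniformly elliptic, and the convergence is smooth. The limit is nonconstant because $\wid(v_k;B)=1$.
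\end{proof}

\subsection{Tangent maps at poles and critical points}

A \emph{pole} of a Smith map into $\R^7$ of cubic growth is a puncture of the domain near which the map is unbounded. The domain metric is understood to be smooth across the puncture. Any other puncture is removable, by~\eqref{eq:growth}.

For critical points of maps between flat spaces, the homogeneity of tangent maps is due to Ikonen~\cite{Ik}. As in Iliashenko~\cite{Il}, our starting point is the upper Ricci bound given by the Gauss equation.

\begin{lemma}\label{lem:tangent}
Let $p$ be a pole of a Smith map $v$ into $\R^7$, or a critical point of a nonconstant Smith map $v\colon\Sigma\to M$. There is $\mu$ such that, for any $r_j\to0$, a subsequence of suitable translates and dilates of $v(r_jx)$ converges smoothly on $\R^3\setminus\{0\}$ to $|x|^{-\mu}\Phi(x/|x|)$, with $\Phi$ as in Lemma~\ref{lem:cone}. At a pole $\mu\in\{1,\sqrt6\}$, and at a critical point $\mu=-\sqrt6$.
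\end{lemma}

\begin{proof}
Normalize $v(r_jx)$ on $\{1<|x|<2\}$ and apply Lemma~\ref{lem:compact}. By Lemma~\ref{lem:volume}(c), the subsequence converges in $C^1_{\rm loc}$ on all of $\R^3\setminus\{0\}$ at a pole, and on all of $\R^3$ at a critical point. By Lemma~\ref{lem:volume}(a), the limit $V$ is not constant on any sphere.

In normal coordinates put $s=-\log|x|$, and write the induced metric as $e^{2F}(ds^2+g_s)$, where $g_s=g_{S^2}+O(e^{-2s})$. Let $m(s)=\max F(s,\cdot)$. By the first paragraph, the increments $m(j+1)-m(j)$ are bounded as $j\to\infty$. The Gauss equation bounds the induced Ricci curvature above by $H_0^2/4$. At a pole $H_0=0$, and at a critical point $e^F=O(e^{-s})$. Evaluating the bound on $\partial_s$ gives, wherever $dv\ne0$,
\begin{equation}\label{eq:F}
2F_{ss}+\Delta_{g_s}F+|d_{S^2}F|_{g_s}^2\ge-Ce^{-2s}(1+|F_s|).
\end{equation}
Let $j$ be a large integer, and let $\ell(s)$ be the affine function that agrees with $m(s)+e^{-s}$ at $s=j\pm1$. At an interior maximum of $F+e^{-s}-\ell$ on $[j-1,j+1]\times S^2$, the derivative $F_s$ is bounded and the left side of~\eqref{eq:F} is at most $-2e^{-s}$. This is impossible. So the sequence $m(j)+e^{-j}$ is eventually convex, and $m(j+1)-m(j)$ has a limit $\mu$.

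It suffices to consider sequences with $\log r_j\in\Z$. The function $F$ of the limit $V$ then satisfies $\max F(j,\cdot)=\mu j+c$ for all $j\in\Z$. It also satisfies~\eqref{eq:F} with $C=0$, and hence so does $F-\mu s$. The strong maximum principle gives $F=\mu s+c$.

Since $V$ is minimal, its Ricci curvature is nonpositive, so $\mu\ne0$. Moreover $\Ric(\partial_s,\partial_s)=0$, so $A(\partial_s,\cdot)=0$ and $V_{ss}=\mu V_s$. As $|dV|=O(e^{\mu s})$ for all $s$, a translation and a dilation give $V=e^{\mu s}\Phi(\omega)$ with $|\Phi|=1$ and $\Phi^*g_0=\mu^2g_{S^2}$. Lemma~\ref{lem:cone} yields $|\mu|\in\{1,\sqrt6\}$.

If $\mu<0$, then $e^F$ decays exponentially and $v$ is bounded. So $\mu>0$ at a pole. At a critical point $V$ is $C^1$ with $dV(0)=0$, so $\mu=-\sqrt6$.
\end{proof}

\subsection{Planar ends}

In this section $\xi$ is the variable on an associative plane $\Pi\cong\R^3$, $r=|\xi|$, and estimates $O(r^\kappa)$ may be differentiated. We identify $\Pi\oplus\Pi^\perp$ with $\operatorname{Im}\mathbb H\oplus\mathbb H$ so that the operator $D$ of $\Pi$ is $\pm\sum e_i\partial_i$. The graph of $w\colon\Pi\to\Pi^\perp$ is associative when $Dw$ equals a certain cubic expression in $\nabla w$~\cite{HL}. The elements of $\G$ that fix $\Pi$ pointwise act on $\mathbb H$ as the right multiplications by unit quaternions.

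\begin{lemma}\label{lem:end}
Let $p$ be a pole with $\mu=1$. After a translation, $v$ maps a punctured neighbourhood of $p$ diffeomorphically onto the graph of a function $w=O(r^{-2})$ over an exterior domain in an associative plane. If $\eta$ is $w$, or the difference of two such functions, then either $\eta=0$ or
\[
\eta=\psi+O(r^{\kappa-1}),
\]
where $\psi\ne0$ is homogeneous of integer degree $\kappa\le-2$ and $D\psi=0$. Moreover $|C_g|=O(|x|^4)$.
\end{lemma}

\begin{proof}
The first two assertions are standard for minimal ends, and we recall the argument. Since $m(j+1)-m(j)\to1$, no translations are needed in Lemma~\ref{lem:tangent}, and $|v|\sim e^{m(s)}=|x|^{-1+o(1)}$. The scaled curvature $a(s)=e^{m(s)}\max|A|(s,\cdot)$ tends to zero.

We claim that $a$ decays exponentially. Otherwise there are $t_j\ge j$ and $s_j\ge t_j+j$ with $a(s_j)>\frac12\sup_{s\ge t_j}a(s)$. Rescale at $s_j$ and divide $A$ by $a(s_j)$. By the Simons and Codazzi equations, a subsequence converges to a nonzero Hessian $\nabla^2\psi$ of a harmonic function on $\R^3\setminus\{0\}$, with $|\nabla^2\psi|\le2/r$. Expansion in spherical harmonics shows that there is no such Hessian. This proves the claim.

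The tangent planes therefore converge to a plane $\Pi$ at a power rate. The projection to $\Pi$ is a covering near infinity, so it is a diffeomorphism there, and $\nabla w=O(r^{-\delta})$ for some $\delta>0$. The minimal surface system has the form $\Delta w=O(|\nabla w|^2)\nabla^2w$. Solving the Poisson equation with power weights and iterating gives $w=O(r^{-1})$, after subtracting a constant.

Now $\Delta\eta=O(r^{-4})\nabla^2\eta+O(r^{-5})\nabla\eta$, with scalar principal part. If $\eta=O(r^\kappa)$ with $\kappa\in\Z$, the same argument gives $\eta=\psi+O(r^{\kappa-1})$, with $\psi$ harmonic and homogeneous of degree $\kappa$. If all these terms vanish, then the Kelvin transform of $\eta$ vanishes to infinite order at the origin, and $\eta=0$ by Aronszajn's unique continuation theorem~\cite{Ar}. The first nonzero term satisfies $D\psi=0$ by the graph equation. This excludes $\kappa=-1$.

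The solutions of $D\psi=0$ of degree $-2$ are $\psi=\xi q/r^3$ with $q\in\mathbb H$. For these the metric $g_0+d\psi\cdot d\psi$ is rotationally symmetric, and hence conformally flat. The induced metric differs from such a metric by $O(r^{-7})$, so its Cotton tensor has norm $O(r^{-10})$. Since $\lambda\sim r/|x|$, we get $|C_g|\le Cr^{-7}|x|^{-3}=|x|^{4+o(1)}$. As $C_g$ is smooth, it is $O(|x|^4)$.
\end{proof}

\section{The obstruction and the classification of necks}\label{sec:obstruction}

\subsection{The obstruction}

Let $0\le\ep_k\to0$. We consider $\G$-structures $\varphi_k$ on an exhaustion of $\R^7$ such that, in $C^\infty_{\rm loc}$ and for every $n$,
\begin{equation}\label{eq:H}
\varphi_k=\varphi_0+O(\ep_k),\qquad \varphi_k=(\text{a polynomial form of degree}<n)+O(\ep_k^n).
\end{equation}
The polynomial may depend on $k$. By Taylor's theorem, $\ep_k^{-1}(M-y_k)$ has this form in exponential coordinates adapted to a $\G$-frame at $y_k$. We allow $\ep_k=0$, which means $\varphi_k=\varphi_0$.

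\begin{prop}\label{prop:obstruction}
Let $V$ be a model, and let $V_k$ be $\varphi_k$-associative immersions converging smoothly to $V$ on a neighbourhood of $I\times S^2$. Suppose that the Cotton tensors of their induced metrics are $\sigma_k(Q+o(1))$ in $C^\infty$, where $0\le\sigma_k\to0$. Suppose that $Q=\sum e^{jt}Q_j$ is a finite sum, with $Q_j$ independent of $t$ and with the $j$ all positive integers or all negative integers.
\begin{enumerate}[(a)]
\item If $\ep_k=\sigma_k=0$, then for large $k$ the image of $V_k$ contains a $\cG$-translate of the image of $V$.
\item If $\sigma_k>0$ and $\ep_k^{n_0}=O(\sigma_k)$ for some $n_0\ge1$, then $Q=0$.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Step One: Gauge and first estimate.} We choose an invariant complement $\cW$ to the tangent bundle of $V$. For the cone, $\cW$ is the normal bundle. For the catenoid, it is the constant space $\R\partial_\theta\oplus i\R^3$. Indeed, write $\gamma=R+ib$. For $t>0$ we have $R'=(R^2-b^2)/\rho>0$, so the catenoid is the graph of $ib(R)\omega$ over $R\omega\in\R^3$, where
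\begin{equation}\label{eq:cubic}
3R^2b-b^3=2 .
\end{equation}
For a section $\nu$ of $\cW$, put $U=V+\nu$. Let $Z=dU(e_1)\times_\varphi dU(e_2)$, where $e_1,e_2$ is an oriented orthonormal frame of $S^2$. Let $\cF_1(\varphi,\nu)$ be the $\cW$-component of $Z$ in the splitting $\R^7=\im dU\oplus\cW$. It vanishes when $U$ is associative. Let $\cF_2(\varphi,\nu)$ be the Cotton tensor of the metric induced by $U$ and $\varphi$.

Up to equivariant bundle isomorphisms, the linearization of $\cF=(\cF_1,\cF_2)$ in $\nu$ at $(\varphi_0,0)$ is the operator of Proposition~\ref{prop:linear}. We continue to write $\cL$ and $\cK$.

By the finite-dimensional implicit function theorem, after applying elements of $\cG$ that tend to the identity and reparametrizing, we have $V_k=V+\nu_k$ with $\nu_k\perp\cK$ and $\nu_k\to0$ in $C^\infty$. We transport $\varphi_k$ along, and rescale it by a constant to compensate for the dilation. The hypotheses are preserved, so
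\begin{equation}\label{eq:system}
\cF(\varphi_k,\nu_k)=\sigma_k(0,Q)+o(\sigma_k).
\end{equation}
Put $\delta_k=\ep_k+\sigma_k$. Proposition~\ref{prop:linear} and interpolation give, for suitable $m''$,
\[
\|\nu_k\|_m\le C\delta_k+C\|\nu_k\|_{m''}^2\le C\delta_k+C\|\nu_k\|_m\|\nu_k\|_{2m''-m}.
\]
The last factor tends to zero. Hence $\nu_k=O(\delta_k)$ in $C^\infty$, which proves (a).

\textbf{Step Two: Admissible functions.} For the cone, a function is \emph{admissible} if it is a linear combination of terms $t^ae^{n\sqrt6t}Y(\omega)$. Here $a\ge0$ and $n$ are integers, and $Y$ is a spherical harmonic.

For the catenoid, regard~\eqref{eq:cubic} as a complex curve. With $\tilde\gamma=R-ib$ it reads $\gamma^3-\tilde\gamma^3=4i$, so it is smooth and connected. Remove the finitely many points where $R(R^2-b^2)=0$. On the remainder $R$ is a local coordinate. Let $o$ be a point of the curve with $\gamma=0$. There $R^2-b^2=2R^2\ne0$, so $o$ has not been removed, and $\gamma$ is also a local coordinate at $o$. Fix a path from a point of the real arc $t\in I$ to $o$ that avoids the removed points and meets $\{\gamma\tilde\gamma=0\}$ only at its end.

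A function is \emph{admissible} if it is a finite sum of terms $f(R)Y(\omega)$, where $f$ is real analytic and continues holomorphically along this path, including at $o$. It is \emph{weakly admissible} if the $f$ are allowed to have poles at $o$. For the cone, the two notions are defined to coincide.

In both cases we obtain algebras closed under differentiation. The terms apply to sections and tensors through their Cartesian components. A pair $(a_1,a_2)$ in the target of $\cF$ is \emph{admissible} if $a_1$ is admissible and $a_2$ is weakly admissible.

Let $\varphi$ be a polynomial form. We claim that the Taylor coefficients of $\cF$ at $(\varphi_0,0)$, as a function of the coefficients of $\varphi$ and of the jet of $\nu$, are admissible pairs. The cross product and the metric are analytic functions of the value of $\varphi$, and $V$ is admissible. For the cone, the only other operations are division by powers of $e^{\sqrt6t}$ and invariant projections, so the claim holds. For the catenoid,
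\begin{equation}\label{eq:F1}
\cF_1=Z-\langle Z,\omega\rangle\,\partial_RU-R^{-1}\sum\langle Z,e_a\rangle\,dU(e_a)
\end{equation}
has no denominator other than $R$. The expansion of $\cF_2$ also involves the inverse of the metric
\[
(\gamma\tilde\gamma)^2(R^2-b^2)^{-2}dR^2+\gamma\tilde\gamma\,g_{S^2},
\]
and this inverse is weakly admissible. The claim follows.

\textbf{Step Three: The key property.} Suppose from now on that $Q\ne0$. We claim that
\begin{equation}\label{eq:star}
\text{if $\cL\nu=(a_1,a_2)+c\,(0,Q)$ with $(a_1,a_2)$ admissible and $c\in\R$, then $c=0$ and $\nu$ is admissible.}
\end{equation}
The right side involves only finitely many spins. By Proposition~\ref{prop:linear}, so does $\nu$.

Consider the catenoid. Along it $Z=\bar\gamma^2\omega$, so by~\eqref{eq:F1} the coefficient of $\partial_R\nu$ in the first component of $\cL\nu$ is $-(R^2-b^2)$. That component is thus a finite system of linear ordinary differential equations in $R$, which is nonsingular along the whole path, including at $o$. So $\nu$ is admissible. The second component then shows that $cQ$ is weakly admissible.

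By~\eqref{eq:gamma}, the function $r=e^t$ satisfies $r^3-r^{-3}=\gamma^3-2i$. This is a quadratic equation for $r^3$ with discriminant $\gamma^3\tilde\gamma^3$, which has a zero of order three at $o$. Hence $r$ continues along the path up to $o$, and a small loop around $o$ exchanges $r^3$ and $-r^{-3}$. The loop therefore sends $r$ to $\zeta/r$, where $\zeta^3=-1$, and sends $dt/dR$ to $-dt/dR$.

At a fixed $\omega$, each component of $Q$ in the frame $(\partial_R,e_1,e_2)$ has the form $(dt/dR)^n\sum q_jr^j$. If $c\ne0$, it is single-valued near $o$, and so $\sum q_jr^j=\pm\sum q_j\zeta^jr^{-j}$. All the $j$ have one sign, so all the $q_j$ vanish. This contradicts $Q\ne0$. Thus $c=0$.

Consider now the cone, and write $\nu=e^{\sqrt6t}n$. By dilation invariance, $\cL\nu=(e^{2\sqrt6t}\cL_1n,\cL_2n)$, where $\cL_1$ and $\cL_2$ commute with $\partial_t$. Choose a nonzero polynomial $q$ with roots in $\sqrt6\Z$ such that $q(\partial_t)$ annihilates $e^{-2\sqrt6t}a_1$ and $a_2$. Then $n'=q(\partial_t)n$ satisfies
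\[
\cL_1n'=0,\qquad\cL_2n'=c\sum q(j)e^{jt}Q_j .
\]
By~\eqref{eq:indicial}, $n'$ is an exponential polynomial in $t$ whose exponents $\mu$ satisfy $(\mu+2\sqrt6)^2\in\Z$. A nonzero integer $j$ is neither such an exponent nor a root of $q$. So $c=0$ and $e^{\sqrt6t}n'\in\cK$. Then $n'$ is admissible, and hence so is $n$. This proves~\eqref{eq:star}.

\textbf{Step Four: Iteration.} We prove by induction on $n$ that
\[
\sigma_k=O(\delta_k^n)\qquad\text{and}\qquad\nu_k\in\cV_n+O(\delta_k^n)\ \text{ in }C^\infty,
\]
where $\cV_n$ is a finite-dimensional space of admissible sections, independent of $k$. Step One gives this for $n=1$, with $\cV_1=0$.

Assume it for $n$. Use~\eqref{eq:H} and expand $\cF(\varphi_k,\nu_k)-\cL\nu_k$ up to an error $O(\delta_k^{n+1})$. The result is a fixed polynomial in the jet of $\nu_k$ and in finitely many parameters of size $O(\ep_k)$. Each of its terms that involves $\nu_k$ has total degree at least two. So replacing $\nu_k$ by its approximation in $\cV_n$ also costs $O(\delta_k^{n+1})$. By Step Two and~\eqref{eq:system}, there is a finite-dimensional space $\cU$ of admissible pairs with
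\[
\cL\nu_k-\sigma_k(0,Q)\in\cU+O(\delta_k^{n+1})+o(\sigma_k).
\]
The subspace $\cU+\im\cL$ is closed in $C^\infty$, and by~\eqref{eq:star} it does not contain $(0,Q)$. Applying a separating functional gives $\sigma_k=O(\delta_k^{n+1})$. Hence $\cL\nu_k\in\cU+O(\delta_k^{n+1})$.

Since $\im\cL$ is closed and $\cU$ is finite-dimensional, we may replace $\cU$ by $\cU\cap\im\cL$ in the last statement. Proposition~\ref{prop:linear} then gives $\nu_k\in\cV_{n+1}+O(\delta_k^{n+1})$, with $\cV_{n+1}=\cL^{-1}(\cU)$. This space is finite-dimensional, and its elements are admissible by~\eqref{eq:star}. The induction is complete.

Under the hypotheses of (b) we have $\delta_k^{n_0}=O(\sigma_k)$. Taking $n=n_0+1$ gives a contradiction.
\end{proof}

\begin{cor}\label{cor:flat}
Let $u_k$ be Smith maps for the metric $g$, and let $z_k\to p$ and $r_k\to0$. Suppose that $\ep_k^{-1}(u_k(z_k+r_kx)-y_k)$ converges smoothly off a finite set to a $\cG$-translate of $K$ or of $|x|^{\pm\sqrt6}\Phi(x/|x|)$. Suppose that either the target is $\R^7$, or the target is $M$ and $\ep_k=O(\sqrt{r_k})$. Then $C_g$ vanishes to infinite order at $p$.
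\end{cor}

\begin{proof}
Choose $I$ so that $I\times S^2$ avoids the finite set. By conformal invariance, the Cotton tensor of the rescaled induced metric has components $r_k^3(C_g)_{abc}(z_k+r_kx)$. Suppose that some derivative of $C_g$ of order $n$ is nonzero at $p$. Let $\sigma_k$ be the norm of the Taylor polynomial of degree $n$ of these components at $x=0$. Then $\sigma_k\ge cr_k^{n+3}$, while the remainder is $O(r_k^{n+4})$. So along a subsequence the tensor is $\sigma_k(Q+o(1))$, with $Q$ a nonzero polynomial tensor in $x$. With $t=\pm\log|x|$, this contradicts Proposition~\ref{prop:obstruction}(b).
\end{proof}

\subsection{Smith maps from the round sphere with poles}

\begin{thm}[Classification]\label{thm:class}
Let $\cP\subset\R^3$ be finite, and let $v\colon\R^3\setminus\cP\to\R^7$ be a Smith map of cubic growth with a pole at $\infty\in S^3$. Up to similarities of $\R^3$ and the action of $\cG$, the map $v$ is linear, a Bor\r{u}vka cone, or the catenoid $K$.
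\end{thm}

\begin{proof}
It suffices to show that $v$ maps some open set onto a piece of a plane or of a Bor\r{u}vka cone, or that it maps a neighbourhood of $\infty$ onto the end $t\to+\infty$ of a catenoid. Indeed, by Liouville's theorem $v$ then agrees on an open set with the composition of the corresponding model and a M\"obius transformation. Smith maps between flat spaces are analytic where they are immersions. So the interior of the coincidence set is closed in the connected complement of finitely many points, and the two maps agree everywhere. The M\"obius transformation must fix $\infty$.

If $\mu=\sqrt6$ at $\infty$, we apply Proposition~\ref{prop:obstruction}(a) to the rescalings of Lemma~\ref{lem:tangent}. So let $\mu=1$, and let $w$ be as in Lemma~\ref{lem:end}. If $w=0$, the end is a plane. Otherwise let $\psi$ be its leading term, of degree $\kappa\le-2$.

\textbf{Step One: The function $|\psi|$ is radial.} By the Gauss equation, the leading term of the Schouten tensor of the graph is the negative of
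\[
S_{ij}=\sum_k\psi_{ik}\cdot\psi_{jk}-\tfrac14|\nabla^2\psi|^2\delta_{ij}.
\]
The graph is conformally flat, so $S$ is a Codazzi tensor. Hence the $1$-form
\[
\xi^iS_{ij}\,d\xi^j=\tfrac12(\kappa-1)\,d|\nabla\psi|^2-\tfrac14|\nabla^2\psi|^2\,r\,dr
\]
is closed. So $\Delta^2|\psi|^2=4|\nabla^2\psi|^2$ is radial. The even function $|\psi|^2$ is a sum of terms $r^{2\kappa}Y$, with $Y$ of even degree $l$. Since $\Delta(r^aY)=(a-l)(a+l+1)r^{a-2}Y$, none of these terms is annihilated by $\Delta^2$. Thus $|\psi|$ is radial.

\textbf{Step Two: The degree is $\kappa=-2$.} Up to a constant factor, $\psi=r^\kappa q(\omega)$ with $|q|=1$. The $\operatorname{Im}\mathbb H$-valued form $\vartheta=dq\,q^{-1}$ on $S^2$ satisfies
\[
\kappa\omega+\sum_{a=1}^2e_a\vartheta(e_a)=0,\qquad d\vartheta(e_1,e_2)=2\,\vartheta(e_1)\times\vartheta(e_2).
\]
The first equation says that $\vartheta$ takes values in $TS^2$, and that $\vartheta=c\,\omega\times d\omega+B$, with $c=-\kappa/2$ and $B$ symmetric and tracefree. The tangential part of the second says that $B$ is Codazzi. It then defines a holomorphic quadratic differential on $S^2$, so $B=0$. The normal part gives $c=c^2$. Hence $\kappa=-2$.

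\textbf{Step Three: The end is catenoidal.} Using $\cG$, we arrange that $\Pi=\R^3\subset\C^3$ and that $w$ has the same leading term $\frac23i\xi/r^3$ as the function $w_K$ describing the end of the catenoid. Suppose that $w\ne w_K$. Write the leading term of $w-w_K$ as $f\partial_\theta+i\alpha$, now of degree $\kappa\le-3$. It satisfies $\operatorname{div}\alpha=0$ and $\operatorname{curl}\alpha=\pm\nabla f$. So
\[
\alpha=\nabla h_1+\xi\times\nabla h_2,
\]
where $h_1$ and $h_2$ are harmonic of degrees $\kappa+1$ and $\kappa$, and $h_2$ is a nonzero constant times $f$. Their spins are $-\kappa-2$ and $-\kappa-1$. Translating $\xi$ adds an arbitrary directional derivative of $\frac23i\xi/r^3$ to the term of degree $-3$ of $w$. We may therefore assume from the outset that $h_1=0$ if $\kappa=-3$. Then only spins $l\ge2$ occur in $\alpha$.

Both graphs are conformally flat. So the leading term of the difference of their metrics lies in the kernel of $\dot C$, and it is trivial by Lemma~\ref{lem:exact}. This term is a nonzero multiple of
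\[
d(\xi/r^3)\cdot d\alpha=d\xi\cdot d(r^{-3}\alpha)+3r^{-4}dr\,\big(2\alpha^\flat-d(\xi\cdot\alpha)\big).
\]
The first summand is trivial, and $\xi\cdot\alpha=(\kappa+1)h_1$. By~\eqref{eq:criterion}, the form
\[
r^{-5}\big((1-\kappa)\,dh_1+2(\xi\times\nabla h_2)^\flat\big)
\]
is closed. Restricting to spheres gives $h_2=0$, and then $h_1=0$. This contradiction shows that $w=w_K$.
\end{proof}

\section{The bubble tree}\label{sec:tree}

We now prove Theorem~\ref{thm:main}. By Lemma~\ref{lem:volume}, the maps $u_k$ satisfy~\eqref{eq:growth} with one constant $\Lambda$. We pass to subsequences freely.

\subsection{No energy loss and no necks}

The energy identity is known~\cite{MW}, but both statements follow quickly from Lemma~\ref{lem:volume}. The construction of the tree in~\cite[\S5.2]{CKM} does not use $d\varphi=0$. It depends on a constant $\eta_0>0$, which may be taken as small as we like. By~\cite[Lemmas 5.3, 5.9 and 5.10]{CKM}, each neck is an annulus $N_k$ with $\limsup E(u_k;N_k)\le\eta_0$, and on each boundary sphere of $N_k$ the radius times $\sup|du_k|$ tends to zero. We must show that $E(u_k;N_k)$ and $\diam u_k(N_k)$ tend to zero.

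Since $N_k$ is connected, Lemma~\ref{lem:volume}(b) gives
\[
\diam u_k(N_k)\le CE(u_k;N_k)^{1/3}+o(1).
\]
Testing~\eqref{eq:pde} on $N_k$ with $u_k-y$, where $y\in u_k(N_k)$, gives
\[
3E(u_k;N_k)\le H_0\diam u_k(N_k)\,E(u_k;N_k)+o(1).
\]
For small $\eta_0$ these two inequalities prove both claims.

\subsection{Finding the catenoid}

If $u_\infty$ is nonconstant, put $a_k=1$ and $\hat u=u_\infty$. If it is constant and $\cS\ne\varnothing$, put $a_k=\wid(u_k;\Sigma)$, which tends to zero. In that case let $\hat u\colon\Sigma\setminus\cP\to\R^7$ be the limit of the normalizations on $\Sigma$, given by Lemma~\ref{lem:compact}. Fix $p\in\cS$.

\textbf{Case 1: $p$ is a pole of $\hat u$.} If $\mu=1$, then $|C_g|=O(|x|^4)$ by Lemma~\ref{lem:end}. If $\mu=\sqrt6$, then $C_g$ vanishes to infinite order at $p$ by Corollary~\ref{cor:flat}. So (ii) holds.

\textbf{Case 2: $\hat u$ is $C^1$ near $p$.} Let $z_k$ maximize $|du_k|$ on a fixed small ball about $p$, and put $s_k=|du_k(z_k)|^{-1}$. Then $z_k\to p$ and $s_k\to0$, and $u_k(z_k+s_kx)$ converges to a nonconstant Smith map $\R^3\to M$ of cubic growth. For a fixed small $r_0$, define
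\[
\Theta_k(r)=\frac{\wid(u_k;B(z_k;r))}{a_k\sqrt r},\qquad s_k\le r\le r_0 .
\]
By~\eqref{eq:width}, $\inf\Theta_k>0$ for each $k$. Choose $r_k$ with $\Theta_k(r_k)\le2\inf\Theta_k$.

Since $\hat u$ is Lipschitz near $p$, we have $\limsup_k\Theta_k(r)\le C\sqrt r$ for each fixed $r$. Hence $\Theta_k(r_k)\to0$. The lower bound in~\eqref{eq:width}, applied to $\hat u$, now shows that $r_k\to0$. Applied to the limit at scale $s_k$, it shows that $r_k/s_k\to\infty$. Put $\ep_k=\wid(u_k;B(z_k;r_k))$, so that $\ep_k=o(\sqrt{r_k})$.

Let $v_k$ be the normalization of $u_k(z_k+r_kx)$ on the unit ball. By Lemma~\ref{lem:compact}, it converges off a finite set to a Smith map $v$ into $\R^7$ of cubic growth. By the choice of $r_k$,
\[
\liminf_k\wid(v_k;B(0;R))\ge\tfrac12\sqrt R\qquad\text{for every }R>0 .
\]
If $v$ were bounded near $\infty$, then by~\eqref{eq:width} the left side would stay bounded as $R\to\infty$. If $v$ were bounded near $0$, it would be $C^1$ there, and the left side would be $O(R)$ as $R\to0$. So $0$ and $\infty$ are both poles.

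By Theorem~\ref{thm:class}, $v$ is a $\cG$-translate of $K$, once $r_k$ is multiplied by a suitable constant. Corollary~\ref{cor:flat} now gives (i).

\subsection{Critical points and smooth compactness}

Let $p$ be a critical point of a nonconstant Smith map $\Sigma\to M$. By Lemma~\ref{lem:tangent}, its rescalings subconverge to a Bor\r{u}vka cone. The map is Lipschitz, so the target scales satisfy $\ep_j=O(r_j)$. Corollary~\ref{cor:flat} applies, and the proof of Theorem~\ref{thm:main} is complete.\qed

\begin{proof}[Proof of Corollary~\ref{cor:compact}]
By Theorem~\ref{thm:main} there are no critical points and no bubble points. So every sequence subconverges in $C^1$. The limit is nonconstant, because Lemma~\ref{lem:volume}(b) with $\Omega=\Sigma$ bounds the energies from below. Hence it is an immersion. Then~\eqref{eq:pde} is uniformly elliptic along the sequence, and the convergence is smooth.

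The Cotton tensor at a point depends on the $3$-jet of the metric and lies in an irreducible $5$-dimensional representation of $\SO(3)$. Its dependence on the cubic terms of the metric is affine, equivariant and nonconstant, and hence surjective. Since $5>3$, Thom's transversality theorem shows that $C_g$ has no zeros at all for an open and dense set of metrics.
\end{proof}

\section{Examples of bubbling}\label{sec:examples}

We prove Theorem~\ref{thm:examples} by first constructing the maps and then adapting the $\G$-structure to them. An immersion is \emph{almost associative} if $\varphi$ restricts to at least $1-\eta$ times its volume form. Here $\eta>0$ is fixed, and so small that each such tangent plane has a unique nearest associative plane, depending smoothly on it.

\subsection{The limit configuration}

Let $X\subset\C\mathbb P^5$ be the intersection of the quadric $x_1^2+\dots+x_5^2=x_0^2$ with a generic small real perturbation of the quartic $x_0x_5\sum_{i=0}^5x_i^2=0$. It is a smooth Calabi--Yau $3$-fold. Its real locus $S$ is a $3$-sphere, and $S$ is special Lagrangian for a conjugation-invariant Calabi--Yau metric. Let $M=X\times S^1$, with the product $\G$-structure $\varphi$ and circle coordinate $\theta$.

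Choose smooth coordinates $z\in\C^3$ near a point of $S$, in which $S=\R^3$ and $\varphi=\varphi_0+O(|z|)$. By cutting off a primitive of size $O(|z|^2)$, we change $\varphi$ by a $C^0$-small, exact, $S^1$-invariant form so that $\varphi=\varphi_0$ near $z=0$.

\begin{lemma}\label{lem:immersion}
Let $\Sigma'$ be a closed connected oriented $3$-manifold and $\Pi\subset\C^3$ a special Lagrangian plane. Every germ of an orientation-preserving diffeomorphism $\iota\colon(\Sigma',p')\to(\Pi,0)$ extends to an almost associative immersion $\Sigma'\to X\times\{0\}$.
\end{lemma}

\begin{proof}
By Alexander's theorem~\cite{Al}, there is an orientation-preserving covering $\Sigma'\to S$ branched over a link, which we place away from $z=0$. Near the branch curves it may be taken to have the form $(s,w)\mapsto(ms,e^{ijs}w^n)$, where the second coordinate on $S$ is an orthonormal complex coordinate normal to the link.

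Displace the map by $\delta J_X\bar w$, cut off outside a small tube. Here $\bar w$ is regarded as a vector tangent to $S$ and normal to the link. If $A_1$ is conformal and $A_2$ is anticonformal on $\R^2$, then the plane $\R\oplus\{A_1v+J_XA_2v\}$ is special Lagrangian. So the new map is an almost associative immersion on a thin tube, uniformly in $\delta$. For small $\delta$ it is one everywhere.

Choose $a\in\mathfrak{su}(3)$ with $e^a\R^3=\Pi$ as oriented planes. After precomposing with a diffeomorphism of $\Sigma'$, the germ of our immersion at $p'$ is $e^{-a}\iota$. Now twist this sheet by $z\mapsto e^{\tau(|z|)a}z$, where $\tau=1$ near $0$, $\tau$ has small support, and $|z\tau'|$ is small.
\end{proof}

We apply the lemma to two germs $\iota_j\colon(\Sigma_j,p_j)\to(\Pi_j,0)$, with $\Pi_1\cap\Pi_2=0$. Since $3+3<7$, a small perturbation in $M$ away from the $p_j$ makes the images embedded, and disjoint except at the node $z=0$. Call their union $\Gamma$. The field $\partial_\theta$ is nowhere tangent to $\Gamma$, and near the node $\Gamma\subset\C^3$. So for some $\theta_0>0$ the translates $\Gamma+\theta$, for $|\theta|\le\theta_0$, are disjoint.

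\subsection{The maps}

\textbf{Part (a).} In suitable coordinates at $p$, the metric $g$ is conformal to $g_0+O(|x|^\infty)$. Indeed, the lowest term of the Taylor series of $g-g_0$ lies in the kernel of $\dot C$. So it is trivial, and it can be removed by a change of coordinates and of conformal factor. We conclude by induction and Borel's lemma.

Let $\Sigma_1=\Sigma$, with $\iota_1(x)=x$. Let $\Sigma_2=\R^3\cup\{\infty\}$, with $p_2=\infty$ and $\iota_2(x')=e^{i\pi/3}x'/|x'|^2$. As $\ep\to0$, the map $\ep K(x/\ep)$ converges to $\iota_1$ in the variable $x$, and to $\iota_2$ in the variable $x'=x/\ep^2$. For a small fixed $r_0$, define $u_\ep\colon\Sigma\to M$ to be
\begin{itemize}\setlength\itemsep{-1mm}
\item $\ep K(x/\ep)$ on $\ep^2/r_0\le|x|\le r_0$,
\item the embedding of $\Sigma_1$ outside $|x|<2r_0$,
\item the embedding of $\Sigma_2$, evaluated at $x'$, on $|x'|\le1/(2r_0)$.
\end{itemize}
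We interpolate on the two remaining annuli by fixed cutoff functions of $x$ and $x'$.

\textbf{Part (b).} For $c_1,c_2,c_3>0$, the Lawlor neck~\cite{La} is the special Lagrangian submanifold
\[
N=\big\{(e^{i\vartheta_j(y)}\xi_j)_{j=1}^3:\ \xi_j=\sqrt{c_j+y^2}\,\omega_j,\ y\in\R,\ \omega\in S^2\big\},\qquad\vartheta_j'=\frac1{(c_j+y^2)\sqrt{G(y^2)}},
\]
where $G(s)=s^{-1}(\prod_j(1+s/c_j)-1)$ and $\vartheta_j(-\infty)=0$. It is asymptotic to two transverse planes, and every triple of positive angles with sum $\pi$ occurs. We choose the angles $(\pi/2,\pi/4,\pi/4)$, so that $N$ is not a catenoid.

On either end the metric is $|d\xi|^2+\sum\xi_j^2(\vartheta_j')^2dy^2$. Put $x=\xi/|\xi|^2$ and $\tau=|x|^2y^2$. The relation $\sum\xi_j^2/(c_j+y^2)=1$ becomes
\[
\tau=1-\sum\frac{c_jx_j^2}{\tau+c_j|x|^2}.
\]
So $\tau$ and $q=y^{-2}=|x|^2/\tau$ are analytic at $x=0$. The metric, multiplied by $|x|^4$, is
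\[
|dx|^2+\frac{|x|^2\tau}{4q^2G(1/q)}\sum\frac{x_j^2}{(\tau+c_j|x|^2)^2}\,dq^2 ,
\]
and this is analytic at $x=0$ because $G$ is quadratic.

Adding two points to $N$ thus gives an analytic conformal structure $[g]$ on $\Sigma=S^3$. If $C_g$ had a zero of infinite order, it would vanish identically, and $[g]$ would be round. The inclusion of $N$ would then contradict Theorem~\ref{thm:class}.

Let $\Sigma_1$ and $\Sigma_2$ be copies of $\R^3\cup\{\infty\}$, with the germs $x'\mapsto\operatorname{diag}(e^{i\vartheta_j(\pm\infty)})\,x'/|x'|^2$ at $\infty$. On the two ends, the dilation $\ep N$ converges to these germs in the variable $x'=x/\ep$. Define $u_\ep$ to be the dilation by $\ep$ wherever this lies in $|z|\le r_0$, and cap off both ends as in (a).

In both parts, $u_\ep$ is an almost associative embedding of bounded volume for small $\ep$, and its image $N_\ep$ converges to $\Gamma$. Away from the node, $N_\ep$ and the conformal class $(u_\ep)_*[g]$ converge smoothly. Near the node, $N_\ep$ is associative and has bounded geometry at the scale $|z|$. There $(u_\ep)_*[g]$ differs from the induced conformal class by $O(|z|^n)$ for every $n$, with all derivatives and uniformly in $\ep$. In (a) this holds because $|x|\le|z|$, and in (b) the difference is zero.

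\subsection{The closed $\G$-structure}

\textbf{Step One: Correction along the image.} Let $g_\ep$ be the metric in $(u_\ep)_*[g]$ whose volume form is $\varphi|_{N_\ep}$, and write $T=TN_\ep$. Along $N_\ep$ we define automorphisms
\[
B_s=c_sR_sP^sH_s\qquad(0\le s\le1)
\]
of $TM$, with $B_0$ the identity, as follows.
\begin{itemize}\setlength\itemsep{-1mm}
\item $P$ is the positive operator with $g_\ep=h(P\cdot,P\cdot)$ on $T$, extended by the identity on $T^\perp$.
\item $R_s$ is the shortest path of rotations taking $T$ to the nearest associative plane.
\item $c_s>0$ is chosen so that $B_s^*\varphi=\varphi$ on $T$. Note that $c_1=1$.
\item $H_s$ fixes $T$ and $(T\oplus\R\partial_\theta)^\perp$, and adds a vector of $T$ to $\partial_\theta$. This vector is chosen so that $B_s^*\varphi=\varphi$ on $T\oplus\R\partial_\theta$. It exists and is unique because $\varphi|_T$ is a volume form.
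\end{itemize}
The map $B_1$ takes $(T,g_\ep)$ isometrically onto an associative plane. So $u_\ep$ satisfies the Smith equation for $B_1^*\varphi$.

Extend $\zeta_s=B_s^*\varphi-\varphi$ invariantly to the strip $N_\ep+(-\theta_0,\theta_0)$. Its pullback to the strip is zero. Near the node it is $O(|z|^n)$ for every $n$, with all derivatives.

\textbf{Step Two: Extension to an exact form.} We use a logarithmic cutoff, as in the proof of Gromov's local flexibility lemma by B\"ar--Hanke~\cite{BH}. The strip has a tubular neighbourhood of radius $c\ell$, where $c$ is independent of $\ep$ and $\ell$ is a positive smooth function equal to $|z|$ near the node and constant away from it. Let $y$ be the normal variable. Split $\zeta_s=\sum_{j=1}^3\zeta_s^{(j)}$ according to the degree in $dy$, and put
\[
\beta_s=\sum_j\tfrac1j\,\iota_{y\partial_y}\zeta_s^{(j)}.
\]
Then $\beta_0=0$, $\partial_s\beta_s=O(|y|)$ and $d\beta_s=\zeta_s+O(|y|/\ell)$.

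Let $\chi(\theta)$ be a cutoff function supported in $(-\theta_0,\theta_0)$ and equal to $1$ near $0$. Given $\delta>0$, let $\tau\colon[0,\infty)\to[0,1]$ equal $1$ near $0$, be supported in $[0,\delta]$, and satisfy $|a\tau'(a)|\le\delta$. Define $\beta^\ep$ by substituting $s=\chi(\theta)\tau(|y|/\ell)$ in $\beta_s$, and extend it by zero. Then on the tubular neighbourhood
\[
\varphi+d\beta^\ep=B_s^*\varphi+O(\delta).
\]
For a small fixed $\delta$, these are closed $\G$-structures that are positive uniformly in $\ep$. All small translates of $u_\ep$ are Smith maps for them. By the decay of $\zeta_s$ at the node, the forms $\beta^\ep$ are bounded in $C^\infty(M)$. So they converge smoothly to a form $\beta$ along a sequence $\ep\to0$.

\textbf{Step Three: One structure for the whole sequence.} Choose small $\theta_k\searrow0$, and functions $\chi_k$ on $M$ with disjoint supports such that $\chi_k=1$ near $\Gamma+\theta_k$. Choose $\ep_k$ in the sequence above so small that $\chi_k=1$ near $N_{\ep_k}+\theta_k$, and that $\chi_k(\beta^{\ep_k}-\beta)$ has $C^{k+1}$ norm at most $2^{-k}\delta$. Then
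\[
\varphi'=\varphi+d\beta+\sum_kd\big(\chi_k(\beta^{\ep_k}-\beta)\big)
\]
is a smooth closed $\G$-structure on $M$. It equals $\varphi+d\beta^{\ep_k}$ near the image of $u_k=u_{\ep_k}+\theta_k$. So the $u_k$ are Smith embeddings of $(\Sigma,g)$ into $(M,\varphi')$, of bounded energy.

In (a) they converge away from $p$ to the embedding of $\Sigma_1$, and $\Sigma_2$ bubbles off at $p$. In (b) they converge to the node away from the two added points, and one sphere bubbles off at each of these. This proves Theorem~\ref{thm:examples}.\qed

\end{document}
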